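# LQ Control and Sampling Co-Design: Quantization-Based Sampling Is Asymptotically Optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the joint design of a piecewise constant input and of its $N$ sampling instants under a linear quadratic (LQ) cost. Bini and Buttazzo proposed to choose the instants by quantizing the optimal continuous-time input. They proved this rule asymptotically optimal for first-order plants, and left the general case open. We settle it. The rule is asymptotically optimal for every plant, provided the quantization error is measured with the input weight of the cost. With several inputs, this proviso cannot be dropped. We determine the sharp constant in the $N^{-2}$ loss of the best pattern, and bound the suboptimality of the rule by an explicit multiple of $N^{-3}$ for every $N$. For large $N$, the rule with $N+1$ samples outperforms every pattern with $N$. In contrast, unless P = NP, no polynomial time algorithm guarantees even an exponential approximation factor on all instances. The sharp constant extends to infinite horizons and, under a smoothness assumption, to control-affine nonlinear plants.

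## I. Introduction

A digital controller holds its input constant between updates, and each update consumes computation, bandwidth, and energy. When updates are scarce, their timing should be designed together with their values. Given the instants, the best values follow from a discrete Riccati recursion. Choosing the instants is a non-convex problem, because the state carries the effect of each sampling interval into all later ones.

Bini and Buttazzo [1] proposed to ignore this coupling. Their *quantization-based sampling* takes the instants from a best piecewise constant approximation of the optimal continuous-time input. They proved it asymptotically optimal for first-order systems, and observed near-optimal performance for higher orders. They posed as an open question whether it is asymptotically optimal in general. This paper answers that question.

**Related work in control.** Three lines of work are relevant besides [1].

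*a)* Bourdin and Trélat [2] prove that sampled-data LQ solutions converge as the mesh vanishes. Their comparison input, the interval average of the optimal input, is also ours. Bourdin and Dhar [3] give necessary conditions for free sampling instants. Neither result identifies the globally best pattern.

*b)* The recent preprint [4] treats bilinear systems. It obtains a cube-root sampling density and a sharp expansion of a local sampled optimal value, using positivity of the loss density. We compare with the global optimum, allow the density to vanish, and give guarantees for finite $N$ and for infinite horizons.

*c)* The works [5], [6] optimize sampling schedules for $H_2$ and $H_\infty$ criteria. There, the input may vary between samples.

**Related work on free-knot approximation.** The asymptotics of best piecewise constant approximation are classical. The constant $1/12$ and the exponent $2/3$ below appear in McClure [7] and Barrow and Smith [8]. Such approximations can be computed by dynamic programming [9]. These results concern an error that is a sum of independent contributions of the intervals, which the LQ cost is not.

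**Contributions.** We prove an approximate separation principle: the LQ loss of a pattern equals its quantization error, up to a term controlled by the marginal gain of one additional instant. This gain is small at an optimal quantizer, whatever the order of the plant. We deduce a finite-$N$ guarantee and the answer to the question of [1]. We also prove an inapproximability theorem, which explains why the finite-$N$ guarantee depends on the instance.

**Organization.** Section II states the problem. Section III gives the separation principle, the hardness result, and the algorithm. Section IV gives the guarantees, Section V two examples, and Section VI concludes. The appendices contain the proofs.

**Notation.** We write $|z|$ for the Euclidean norm and $|z|_R^2=z^\top Rz$. For input signals, $\|f\|^2=\int_0^T|f|_R^2\,dt$, with inner product $\langle\cdot,\cdot\rangle$. Matrix norms are spectral.

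## II. Problem Formulation: LQ Control and Sampling Co-Design

### A. System, cost, and sampling patterns

*a) System and cost.* Consider
$$\dot x=Ax+Bu,\qquad x(0)=x_0\in\mathbb R^n,\qquad u(t)\in\mathbb R^m,$$
$$\mathcal J(u)=\int_0^T\big(x^\top Qx+u^\top Ru\big)\,dt+x(T)^\top Sx(T),$$
where $Q,S\succeq0$ and $R\succ0$. The horizon $T$ is finite unless stated otherwise.

Let $u^\star$ minimize $\mathcal J$ over $L^2$, with trajectory $x^\star$ and cost $J_\infty$. The input $u^\star$ is real analytic on $[0,T]$, since it is an output of the time-invariant Hamiltonian system. We assume it is not constant, as otherwise one sample suffices.

*b) Sampling patterns.* A pattern $\tau$ is a set of instants $0=t_0<\dots<t_N=T$. Its *cells* are $I_k=[t_{k-1},t_k)$, of lengths $h_k$, and its *mesh* is $\max_kh_k$. We denote by $J(\tau)$ the least cost of an input that is constant on each cell.

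### B. The co-design problem

**Problem 1 (Optimal sampling [1]).** *Given $N$, minimize $J(\tau)$ over patterns with at most $N$ cells. Denote the infimum by $J_N$.*

All patterns with vanishing mesh have cost tending to $J_\infty$. The meaningful comparison is therefore between the losses $J(\tau)-J_\infty$.

**Definition 1 (Asymptotic optimality).** *A sequence of patterns $\tau_N$, with at most $N$ cells each, is asymptotically optimal if*
$$\frac{J(\tau_N)-J_\infty}{J_N-J_\infty}\longrightarrow1 .$$

## III. Co-Design Principles, Hardness, and Algorithms

### A. Approximate separability of sampling and control

Let $\Pi_\tau$ replace a signal by its average on each cell. Define the *quantization error* and the *largest marginal gain* of $\tau$ by
$$E(\tau)=\|u^\star-\Pi_\tau u^\star\|^2,\qquad \Delta(\tau)=\sup_{0<s<T}\big[E(\tau)-E(\tau\cup\{s\})\big].$$
Let $E_N$ be the minimum of $E(\tau)$ over patterns with at most $N$ cells. It is attained, because $E$ remains continuous when instants merge. Finally, set
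$$\kappa=\|Q^{1/2}BR^{-1/2}\|+\Big[(T\|Q\|+\|S\|)\int_0^T\|e^{As}ABR^{-1/2}\|^2ds\Big]^{1/2}.$$

**Theorem 1 (Approximate separation).** *Every pattern satisfies*
$$E(\tau)\;\le\;J(\tau)-J_\infty\;\le\;E(\tau)+\frac{\kappa^2}{6}\,\Delta(\tau)\sum_kh_k^2 .\tag{1}$$

**Remark 1 (Interpretation).** The last term bounds all the coupling between cells. For a good pattern, $E(\tau)$ has order $N^{-2}$, whereas one more instant gains only order $N^{-3}$. The theorem needs no assumption on the mesh. This matters because optimal cells are unusually long near the zeros of $\dot u^\star$.

### B. Inapproximability of optimal sampling

**Theorem 2 (Inapproximability).** *Fix an integer $c\ge1$, and consider rational instances of Problem 1 with $N$ written in unary. Unless P = NP, no polynomial time algorithm always returns a pattern with at most $cN$ cells and*
$$J(\tau)\le2^{n^c}J_N .$$
*This holds even for a single-input chain of integrators with $Q=0$ and $R=1$.*

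The loss is inapproximable too. Indeed, for $\alpha\ge1$, the inequality $J(\tau)-J_\infty\le\alpha(J_N-J_\infty)$ implies $J(\tau)\le\alpha J_N$.

### C. Co-design algorithm

For an interval $I$, let
$$\mu(I)=\int_I|\dot u^\star(t)|_R^{2/3}\,dt,\qquad M=\mu([0,T]).$$
Algorithm 1 is the rule of [1], with the error measured in the $R$-norm. We analyze both its exact form and its density form.

> **Algorithm 1 (Quantization-based sampling).**
>
> 1. Compute $u^\star$ from the Riccati differential equation.
> 2. Choose one of the following patterns:
>    - $\tau_N^{\rm qnt}$, any pattern with at most $N$ cells that attains $E_N$;
>    - $\tau_N^{\rm den}$, the pattern with $\mu(I_k)=M/N$ for all $k$.
> 3. Return the optimal piecewise constant input for that pattern.

## IV. Performance Guarantees for LQ Co-Design

### A. Performance for a finite number of samples

Let $L=\max_{[0,T]}|\dot u^\star|_R$.

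**Theorem 3 (Performance of Algorithm 1).** *For every $N\ge1$,*
$$J(\tau_N^{\rm qnt})-J_N\;\le\;\frac{\kappa^2L^2T^3}{9N^3}\sum_kh_k^2\;\le\;\frac{\kappa^2L^2T^5}{9N^3},\tag{2}$$
*where $h_k$ are the cell lengths of $\tau_N^{\rm qnt}$. The left-hand side is always $o(N^{-3})$, and it is $O(N^{-4})$ if $\dot u^\star$ has no zeros. Moreover, for all sufficiently large $N$,*
$$J(\tau_{N+1}^{\rm qnt})<J_N .\tag{3}$$

By (3), solving Problem 1 exactly is eventually worth less than one additional sample.

**Remark 2 (Computation).** Dynamic programming [9] minimizes $E$ over patterns whose instants are multiples of $T/N^4$, using polynomially many evaluations of cell errors. Appendix D shows that the resulting pattern has cost within $(1+\kappa^2T^2)L^2T^3/N^3$ of $J_N$.

### B. Asymptotic optimality

**Theorem 4 (Sharp constant and optimal density).** *For every plant,*
$$\lim_{N\to\infty}N^2(J_N-J_\infty)=\frac1{12}\left(\int_0^T|\dot u^\star(t)|_R^{2/3}\,dt\right)^{3}.\tag{4}$$
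*Both $\tau_N^{\rm qnt}$ and $\tau_N^{\rm den}$ are asymptotically optimal. Every asymptotically optimal sequence satisfies*
$$\frac{\#(\tau_N\cap[0,t])}{N}\longrightarrow\frac{\mu([0,t])}{M},\qquad0<t<T.\tag{5}$$

**Remark 3 (Answer to the question of [1]).** If $m=1$, or if $R$ is a multiple of the identity, the weight $R$ does not affect either pattern. Unweighted quantization is then asymptotically optimal for plants of every order.

For general $R$, Lemma 3 applied with the Euclidean norm shows that both unweighted patterns have limiting density proportional to $|\dot u^\star|^{2/3}$. By (5), they can be asymptotically optimal only if $|\dot u^\star|_R/|\dot u^\star|$ is constant where defined. Section V gives a plant for which it is not.

### C. Infinite horizons and nonlinear plants

The constant $\kappa$ can grow exponentially with $T$, and the averaged input need not stabilize the plant. The infinite horizon therefore requires a different input, which we construct with the optimal feedback. Here the last cell is unbounded and there is no terminal cost.

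**Theorem 5 (Infinite horizon).** *If $(A,B)$ is stabilizable and $(Q^{1/2},A)$ is detectable, then (4) holds with $T=\infty$.*

Next, let $T$ be finite and consider
$$\dot x=f(x)+G(x)u,\qquad\mathcal J(u)=\int_0^T\big(q(x)+|u|_R^2\big)dt+\varphi(x(T)),\tag{6}$$
with $f,G\in C^2$ and an optimal pair $(x^\star,u^\star)$. Define $J_N$ and $\tau_N^{\rm qnt}$ as before.

**Theorem 6 (Nonlinear plants).** *Suppose that, on some tube $\mathcal U=\{(t,x):0\le t\le T,\ |x-x^\star(t)|\le\rho\}$ with $\rho>0$, the following hold.*

1. *A function $V\in C^3(\mathcal U)$ satisfies $V(T,\cdot)=\varphi$ and*
$$V_t+\min_u\big[V_x(f+Gu)+q+|u|_R^2\big]=0.$$
*The minimizer $k(t,x)=-\frac12R^{-1}G^\top V_x^\top$ satisfies $k(t,x^\star(t))=u^\star(t)$.*
2. *Every input with cost sufficiently close to $J_\infty$ keeps the state in $\mathcal U$.*

*Then (4) holds for (6), and $N^2(J(\tau_N^{\rm qnt})-J_\infty)$ has the same limit.*

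## V. Examples

### A. A second-order plant with vanishing density

Take the double integrator with $Q=\operatorname{diag}(1,2)$, $R=1$, $x_0=(1,0)$, and $T=\infty$. The optimal feedback is $u=-x_1-2x_2$, so $J_\infty=2$ and $\dot u^\star=(2-t)e^{-t}$. Theorem 5 gives
$$J_N=2+\frac{1+o(1)}{12N^2}\left(\int_0^\infty|2-t|^{2/3}e^{-2t/3}dt\right)^3 .$$
The integrand vanishes at $t=2$. Assuming a positive density would thus exclude even this elementary plant.

### B. A plant for which unweighted quantization fails

Take $n=m=2$, $A=0$, $B=I$, $x_0=(1,1)$, any finite $T$, and
$$Q=\operatorname{diag}(1,16),\qquad R=\operatorname{diag}(1,4),\qquad S=\operatorname{diag}(1,8).$$
The Riccati solution is constant and equal to $S$. Hence $\dot u^\star=(e^{-t},4e^{-2t})$, and
$$\frac{|\dot u^\star|_R^2}{|\dot u^\star|^2}=\frac{1+64e^{-2t}}{1+16e^{-2t}}$$
is not constant. By Remark 3, unweighted quantization is not asymptotically optimal, whereas Algorithm 1 is.

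## VI. Concluding Remarks

Quantization-based sampling with the weight $R$ is asymptotically optimal for every linear plant, and its limiting density is the only optimal one. For a prescribed $N$, the problem is inapproximable in the worst case, but (2) gives an explicit guarantee on each instance.

As in [1], the initial state is known and there are no disturbances. Input constraints, process noise, and nonlinear problems with nonsmooth value functions remain for future work.

## Appendix A: Preliminary Facts

In all appendices we take $R=I$. This loses no generality, by the change of input $u\mapsto R^{1/2}u$.

In this appendix, $u^\star$ is any $C^1$ function from $[0,T]$ to $\mathbb R^m$, and $\omega$ is the modulus of continuity of $\dot u^\star$. For an interval $I$, let $E[I]=\min_z\int_I|u^\star-z|^2dt$. Then $E(\tau)=\sum_kE[I_k]$, and refining a pattern does not increase $E$. Choosing $z$ to be the value of $u^\star$ at the midpoint gives
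$$E[I]\le\tfrac1{12}|I|^3\sup_I|\dot u^\star|^2 .\tag{7}$$

**Lemma 1 (Marginal gains control the integrated error).** *Let $e=\Pi_\tau u^\star-u^\star$ and $p(t)=\int_0^te$. Then $p$ vanishes on $\tau$, and*
$$\|p\|^2\le\frac{\Delta(\tau)}6\sum_kh_k^2,\qquad\sup|p|^2\le\frac{T\Delta(\tau)}4 .$$

*Proof.* The signal $e$ has zero mean on every cell, so $p$ vanishes on $\tau$. Split a cell $[a,b)$ at $s$. The means of $e$ on the two parts are $p(s)/(s-a)$ and $-p(s)/(b-s)$. The split therefore reduces $E$ by
$$|p(s)|^2\Big(\frac1{s-a}+\frac1{b-s}\Big).$$
Hence $|p(s)|^2\le\Delta(\tau)(s-a)(b-s)/(b-a)$. Integrating and maximizing over $s$ give the two bounds. ∎

**Lemma 2 (Small marginal gains).** *For every $N\ge1$,*
$$\Delta(\tau_N^{\rm qnt})\le E_N-E_{N+1}\le\frac{2L^2T^3}{3N^3}.$$

*Proof.* The first inequality follows from the definition of $E_{N+1}$. For the second, take a pattern with exactly $N+1$ cells that attains $E_{N+1}$. Its $N$ pairs of adjacent cells have total length at most $2T$, so some pair has length at most $2T/N$. By (7), merging this pair increases $E$ by at most $L^2(2T/N)^3/12$. ∎

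The next lemma is essentially classical [7], [8]. We prove the vector-valued form that we need.

**Lemma 3 (Quantization asymptotics).** *We have $N^2E_N\to M^3/12$. If $u^\star$ is analytic and not constant, then also:*

*(a) every sequence with at most $N$ cells and $N^2E(\tau_N)\to M^3/12$ satisfies (5);*

*(b) $N^2E(\tau_N^{\rm den})\to M^3/12$ and $\Delta(\tau_N^{\rm den})=O(N^{-3})$.*

*Proof.* For an interval $I$ of length $h$, choose $\theta$ in its closure with $\mu(I)=h|\dot u^\star(\theta)|^{2/3}$. The linear function $t\mapsto t\dot u^\star(\theta)$ has error $\mu(I)^3/12$ on $I$. Its difference from $u^\star$ has derivative bounded by $\omega(h)$. Since $\sqrt{E[I]}$ is a seminorm of $u^\star$, (7) gives
$$\Big|\sqrt{12E[I]}-\mu(I)^{3/2}\Big|\le\omega(h)h^{3/2}.\tag{8}$$
For a pattern of mesh at most $h$, Minkowski's inequality then gives
$$\Big|\sqrt{12E(\tau)}-\Big(\sum_k\mu(I_k)^3\Big)^{1/2}\Big|\le\omega(h)\,h\sqrt T .\tag{9}$$
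The right-hand side is $o(1/N)$ whenever $h=O(1/N)$.

*Lower bound.* Fix $\varepsilon>0$, and refine $\tau_N^{\rm qnt}$ by a uniform pattern with $\lceil\varepsilon N\rceil$ cells. The result has mesh $O(1/N)$ and at most $(1+\varepsilon)N$ cells. By convexity,
$$\sum_k\mu(I_k)^3\ge \frac{M^3}{(1+\varepsilon)^2N^2}.$$
Thus (9) gives $\liminf12N^2E_N\ge M^3/(1+\varepsilon)^2$.

*Upper bound.* Take $N$ cells of equal mass under the density $|\dot u^\star|^{2/3}+\varepsilon$. Their mesh is $O(1/N)$, and $\mu(I_k)\le(M+\varepsilon T)/N$. Thus $\limsup12N^2E_N\le(M+\varepsilon T)^3$. Letting $\varepsilon\to0$ proves the limit.

*Part (a).* Fix $0<t<T$, and set $a=\mu([0,t])>0$ and $b=M-a>0$. Let $\alpha$ be a limit point of the left-hand side of (5). Along the corresponding subsequence, $\tau_N$ eventually divides $[0,t]$ and $[t,T]$ into at most $(\alpha+\varepsilon)N$ and $(1-\alpha+\varepsilon)N$ cells, respectively. Apply the limit just proved on both intervals, and let $\varepsilon\to0$. This gives $0<\alpha<1$ and
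$$(a+b)^3\ge\frac{a^3}{\alpha^2}+\frac{b^3}{(1-\alpha)^2}.$$
The right-hand side has minimum $(a+b)^3$, attained only at $\alpha=a/M$.

*Part (b).* By analyticity, $\dot u^\star$ is a scalar polynomial $\psi$ times a continuous vector function without zeros on $[0,T]$. Polynomials of a fixed degree satisfy
$$|I|\sup_I|\psi|^{2/3}\le C\int_I|\psi|^{2/3}$$
with $C$ independent of $I$. This follows by compactness for $I=[0,1]$, and by an affine change of variable in general. With (7), we obtain
$$E[I]\le C'\mu(I)^3\quad\text{for all intervals }I\subseteq[0,T].\tag{10}$$
In particular, $\Delta(\tau_N^{\rm den})\le\max_kE[I_k]\le C'(M/N)^3$.

The mesh of $\tau_N^{\rm den}$ tends to zero, because $\mu$ is positive on every nondegenerate interval. Fix $\delta>0$. On cells where $|\dot u^\star|\ge\delta$ throughout, $h_k^{3/2}\le\mu(I_k)^{3/2}/\delta$. By (8), these cells have error $(1+o(1))(M/N)^3/12$, uniformly.

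For large $N$, the remaining cells lie in $\{|\dot u^\star|<2\delta\}$, so their total $\mu$-mass is at most $T(2\delta)^{2/3}$. By (10), they contribute at most $C'(M/N)^2T(2\delta)^{2/3}$. Letting $N\to\infty$ and then $\delta\to0$ gives $\limsup N^2E(\tau_N^{\rm den})\le M^3/12$. The matching lower bound follows from $E(\tau_N^{\rm den})\ge E_N$. ∎

## Appendix B: Proof of Theorem 1

For $e\in L^2$, let $\dot\xi=A\xi+Be$ with $\xi(0)=0$. Since $u^\star$ minimizes the quadratic functional $\mathcal J$, the linear term of its expansion vanishes:
$$\mathcal J(u^\star+e)-J_\infty=\|e\|^2+D(e),\tag{11}$$
where
$$D(e)=\int_0^T\xi^\top Q\xi\,dt+\xi(T)^\top S\xi(T)\ge0.$$
If $u^\star+e$ is constant on each cell, then $\|e\|^2\ge E(\tau)$. This proves the lower bound in (1).

For the upper bound, take $e$ and $p$ from Lemma 1, so that $\|e\|^2=E(\tau)$. The function $\eta=\xi-Bp$ satisfies $\dot\eta=A\eta+ABp$ and $\eta(0)=0$. By the Cauchy–Schwarz inequality,
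$$\sup|\eta|\le\Big(\int_0^T\|e^{As}AB\|^2ds\Big)^{1/2}\|p\| .$$
Since $p(T)=0$, the triangle inequality gives
$$\sqrt{D(e)}\le\|Q^{1/2}B\|\,\|p\|+(T\|Q\|+\|S\|)^{1/2}\sup|\eta|\le\kappa\|p\| .$$
Lemma 1 and (11) complete the proof. ∎

## Appendix C: Proof of Theorem 2

We use the following result of Bellare, Goldwasser, Lund, and Russell [10], in the form stated in [11]. Fix $\gamma>1$. Given subsets $C_1,\dots,C_s$ of a finite set $U$ and an integer $r\ge1$, it is NP-hard to distinguish between these cases:

- **Yes:** some $r$ of the subsets partition $U$.
- **No:** every cover of $U$ uses at least $\gamma r$ subsets.

Take $\gamma=2c$. We may assume that $r\le s$ and that the equations
$$\sum_{j:\,a\in C_j}w_j=1\qquad(a\in U)\tag{12}$$
have a solution, since otherwise the instance is not a Yes instance. Compute a rational solution $w^0$, and set
$$N=r+1,\qquad d=cN-1<2cr,\qquad T=s+1,\qquad n=s+d+1 .$$

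*a) Encoding by moments.* For a polynomial $g$, define
$$\lambda_u(g)=-\int_0^T\big(t(T-t)g(t)\big)'\,u(t)\,dt .$$
If $u$ is a step function with jumps $\nu_k$ at interior instants $t_k$, integration by parts gives
$$\lambda_u(g)=\sum_k\nu_k\,t_k(T-t_k)\,g(t_k).\tag{13}$$
Let $\Omega(t)=\prod_{j=1}^s(t-j)$, and let $\ell_j(t)=\Omega(t)/((t-j)\Omega'(j))$ be the Lagrange polynomials. Define the residual vector $\varrho(u)$ to have entries
$$\lambda_u(t^i\Omega)\quad(0\le i<d),\qquad\sum_{j:\,a\in C_j}\lambda_u(\ell_j)-1\quad(a\in U).$$
For $w\in\mathbb R^s$, let $u^w$ start at zero and jump by $w_j/(j(T-j))$ at each time $j=1,\dots,s$. By (13), $\varrho(u^w)=0$ whenever $w$ solves (12).

*b) The control instance.* Use the chain $\dot x_1=u$, $\dot x_{i+1}=x_i$ of order $n$, with $x_0=-\int_0^Te^{-At}Bu^{w^0}dt$. Then
$$x_i(T)=\int_0^T\frac{(T-t)^{i-1}}{(i-1)!}\,(u-u^{w^0})\,dt .$$
Each entry of $\varrho(u)=\varrho(u)-\varrho(u^{w^0})$ integrates $u-u^{w^0}$ against a polynomial of degree at most $n-1$. Hence $\varrho(u)=Hx(T)$ for a rational matrix $H$. Put
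$$\Lambda=d(2+2T)^d,\qquad W=2^{n^c+1}T(1+s\Lambda)^2,\qquad S=WH^\top H .$$
With $Q=0$ and $R=1$, the cost is $\|u\|^2+W|\varrho(u)|^2$. All data are computable in polynomial time, since $A$ is nilpotent.

*c) Yes instances have small cost.* Let $w$ be the indicator vector of the partition. Then $u^w$ has $N$ constant pieces and zero residual. Since $j(T-j)\ge s$, we have $|u^w|\le r/s\le1$. Therefore $J_N\le T$.

*d) A good pattern yields a cover.* Suppose $\tau$ has at most $d$ interior instants $t_k$ and $J(\tau)\le2^{n^c}T$. Its optimal input $u$ then satisfies
$$\varepsilon:=|\varrho(u)|<\frac1{1+s\Lambda}.$$
Call $j\in\{1,\dots,s\}$ *selected* if $|j-t_k|<1/2$ for some $k$. At most $d$ indices are selected.

As in Prony's method, consider the polynomial $\psi(t)=\prod_k(t-t_k)$. We have
$$\psi\ell_j=\psi(j)\ell_j+\Omega g_j,\qquad g_j(t)=\frac1{\Omega'(j)}\sum_k\prod_{i<k}(t-t_i)\prod_{i>k}(j-t_i).$$
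The polynomial $g_j$ has degree less than $d$. Since $|\Omega'(j)|\ge1$, the absolute values of its coefficients sum to at most $d(1+T)^d$. By (13), $\lambda_u(\psi\ell_j)=0$, so
$$|\psi(j)|\,|\lambda_u(\ell_j)|\le d(1+T)^d\varepsilon .$$
If $j$ is not selected, then $|\psi(j)|\ge2^{-d}$, and hence $|\lambda_u(\ell_j)|\le\Lambda\varepsilon$. An element of $U$ outside all selected subsets would therefore give $1\le\varepsilon+s\Lambda\varepsilon<1$. So the selected subsets cover $U$.

On a Yes instance, the assumed algorithm thus produces a cover of size at most $d<2cr$. On a No instance, no such cover exists. Checking whether the selected subsets cover $U$ distinguishes the two cases in polynomial time. ∎

## Appendix D: Proofs of Theorems 3 and 4

*Proof of Theorem 3.* Theorem 1 gives $J_N-J_\infty\ge E_N$. Applying its upper bound to $\tau_N^{\rm qnt}$, and using Lemma 2, proves (2).

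The mesh of $\tau_N^{\rm qnt}$ tends to zero. Otherwise, along a subsequence, some cell would contain a fixed nondegenerate interval $I$. Analyticity would give $E_N\ge E[I]>0$, contradicting $E_N\to0$. Hence $\sum_kh_k^2\to0$, and
$$J(\tau_N^{\rm qnt})-J_\infty\le E_N+o(N^{-3}).\tag{14}$$

We next bound marginal gains from below. Choose a closed interval $I_0$ of length $\ell>0$ on which $|\dot u^\star|\ge2\beta>0$. Consider a cell of length $h$ inside $I_0$, with $\omega(h)\le\beta$. The means of $u^\star$ on its two halves differ by $h/2$ times a weighted average of $\dot u^\star$ over the cell. This average has norm at least $\beta$. Bisecting the cell therefore reduces $E$ by at least
$$\frac h4\Big(\frac{\beta h}2\Big)^2=\frac{\beta^2h^3}{16}.\tag{15}$$

For large $N$, the cells of $\tau_N^{\rm qnt}$ inside $I_0$ have total length at least $\ell/2$. One of them has length at least $\ell/(2N)$, so
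$$E_N-E_{N+1}\ge\frac{\beta^2\ell^3}{128N^3}.$$
Together with (14), this gives, for all large $N$,
$$J(\tau_{N+1}^{\rm qnt})-J_\infty\le E_{N+1}+o(N^{-3})<E_N\le J_N-J_\infty,$$
which is (3).

If $\dot u^\star$ has no zeros, take $I_0=[0,T]$. Then (15) and Lemma 2 show that the mesh is $O(1/N)$. The first bound in (2) becomes $O(N^{-4})$. ∎

*Proof of Remark 2.* Round the instants of $\tau_N^{\rm qnt}$ down to multiples of $T/N^4$, keeping the approximating values. The approximation changes on a set of measure at most $T/N^3$, where its squared error is at most $L^2T^2$. The pattern found by dynamic programming therefore has $E(\tau)\le E_N+L^2T^3/N^3$. By Lemma 2,
$$\Delta(\tau)\le E(\tau)-E_{N+1}\le\frac{5L^2T^3}{3N^3}.$$
Now apply Theorem 1. ∎

*Proof of Theorem 4.* By Theorem 1 and (14),
$$E_N\le J_N-J_\infty\le J(\tau_N^{\rm qnt})-J_\infty\le E_N+o(N^{-3}).$$
Since $M>0$, Lemma 3 gives (4) and the asymptotic optimality of $\tau_N^{\rm qnt}$. Theorem 1 and Lemma 3(b) give that of $\tau_N^{\rm den}$.

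For any asymptotically optimal sequence, $E_N\le E(\tau_N)\le J(\tau_N)-J_\infty$. Thus $N^2E(\tau_N)\to M^3/12$, and Lemma 3(a) gives (5). ∎

## Appendix E: Proof of Theorem 5

Let $P$ be the stabilizing solution of the algebraic Riccati equation, and set $K=-B^\top P$ and $F=A+BK$. The optimal cost from a state $z$ is $z^\top Pz$. For every finite $T$, the problem with $S=P$ has the same $u^\star$ and $J_\infty$ as the infinite-horizon problem. Completing the square shows that its cost is
$$J_\infty+\|u-Kx\|^2.\tag{16}$$

**Lemma 4 (An input with horizon-independent bounds).** *There is a constant $C_1$, independent of $T$, with the following property. For every pattern on $[0,T]$ whose mesh $h$ satisfies $C_1h^2<1$, some input that is constant on each cell satisfies*
$$\|u-Kx\|\le\frac{\sqrt{E(\tau)}}{1-C_1h^2},\qquad|x(T)-x^\star(T)|\le C_1h\,\|u-Kx\|.$$

*Proof.* For $v\in\ker\Pi_\tau$, let $\zeta=\zeta_v$ solve $\dot\zeta=F\zeta+Bv$ with $\zeta(0)=0$. Differentiating $\zeta^\top P\zeta$ gives
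$$-2\langle v,K\zeta\rangle=\int_0^T\zeta^\top(Q+K^\top K)\zeta\,dt+\zeta(T)^\top P\zeta(T).$$
The primitive $p(t)=\int_0^tv$ vanishes on $\tau$, so $\|p\|\le h\|v\|$. The function $\eta=\zeta-Bp$ solves $\dot\eta=F\eta+FBp$. Since $F$ is Hurwitz, the $L^2$ and supremum norms of $\eta$ are at most a constant times $\|p\|$, uniformly in $T$. Hence, for a suitable $C_1$,
$$|\langle v,K\zeta_v\rangle|\le C_1h^2\|v\|^2,\qquad|\zeta_v(T)|\le C_1h\|v\|.$$

The bounded bilinear form $\langle v+K\zeta_v,v'\rangle$ is therefore coercive on $\ker\Pi_\tau$. By the Lax–Milgram theorem, some $v\in\ker\Pi_\tau$ satisfies
$$\langle u^\star+K\zeta_v+v,\;v'\rangle=0\quad\text{for all }v'\in\ker\Pi_\tau .$$
Thus $u=u^\star+K\zeta_v+v$ is constant on each cell. Its trajectory is $x=x^\star+\zeta_v$, and $u-Kx=v$. Taking $v'=v$ gives
$$(1-C_1h^2)\|v\|^2\le|\langle u^\star,v\rangle|\le\sqrt{E(\tau)}\,\|v\|.\qquad∎$$

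**Lemma 5 (Termination).** *There is a constant $C_2$ such that, from any state $z$, some input with $n+1$ constant pieces has infinite-horizon cost at most $C_2|z|^2$.*

*Proof.* Decompose the state along the spectral subspaces of $A$ with negative and non-negative real parts. The second subsystem is controllable, by stabilizability. It remains controllable under zero-order hold with a sufficiently small period [12]. Hence $n$ input values, linear in $z$, steer it to zero. Apply zero input afterwards. The state then decays exponentially, and the total cost is a finite quadratic form in $z$. ∎

*Proof of Theorem 5.* Let $\Gamma$ be the right-hand side of (4) with $T=\infty$. It is finite, since $|x^\star(t)|+|\dot u^\star(t)|\le Ce^{-bt}$ for some $C,b>0$.

*Lower bound.* The cost of any input is at least its cost on $[0,T]$ with $S=P$. Theorem 1 and Lemma 3 give $\liminf N^2(J_N-J_\infty)\ge\mu([0,T])^3/12$. Let $T\to\infty$.

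*Upper bound.* Fix $\varepsilon>0$ and $T_0>0$. For large $N$, set $T_N=(2/b)\ln N$, and form a pattern $\tau$ on $[0,T_N]$ as follows:

- On $[0,T_0]$, use an optimal quantizer with $N$ cells.
- On $[T_0,T_N]$, use $\lceil\varepsilon N\rceil$ cells of equal mass under $w(t)=e^{-2bt/3}$.
- Add all multiples of $N^{-1/2}$.

By Lemma 3, the error on $[0,T_0]$ is at most $(\Gamma+o(1))/N^2$. Each later cell $I$ has length at most one, so (7) gives $E[I]\le C_3(\int_Iw)^3$, with $C_3$ independent of $T_0$ and $N$. These cells contribute at most
$$\frac{C_3}{\varepsilon^2N^2}\Big(\int_{T_0}^\infty w\Big)^3.$$
Choosing $T_0$ large enough, we obtain $E(\tau)\le(\Gamma+\varepsilon+o(1))/N^2$.

Use the input of Lemma 4 until time $T_N$. Since $h\le N^{-1/2}$ and $|x^\star(T_N)|=O(N^{-2})$, it reaches a state with $|x(T_N)|=O(N^{-3/2})$. Continue with the input of Lemma 5. By (16) and $P\succeq0$, the total cost is at most
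$$J_\infty+\frac{\Gamma+\varepsilon+o(1)}{N^2}+O(N^{-3}).$$
The number of cells is at most $(1+\varepsilon)N+O(\sqrt N\ln N)$, which is eventually below $(1+2\varepsilon)N$. Since $J_N$ is non-increasing,
$$\limsup N^2(J_N-J_\infty)\le(1+2\varepsilon)^2(\Gamma+\varepsilon).$$
Let $\varepsilon\to0$. ∎

## Appendix F: Proof of Theorem 6

The feedback $k$ is $C^2$, so $u^\star$ is $C^1$. Lemmas 1 and 2 and the first claim of Lemma 3 therefore apply. Below, $C$ denotes constants independent of $N$.

For a trajectory in $\mathcal U$, set
$$\xi=x-x^\star,\qquad v=u-k(t,x),\qquad w=k(t,x)-k(t,x^\star).$$
Then $u-u^\star=v+w$. Integrating $\frac d{dt}V(t,x)$ gives
$$\mathcal J(u)-J_\infty=\|v\|^2 .\tag{17}$$

*Upper bound.* Take $\tau=\tau_N^{\rm qnt}$ and $u=\Pi_\tau u^\star$, with $e$ and $p$ as in Lemma 1. By Lemmas 1 and 2, $\sup|p|=O(N^{-3/2})$. The function $\eta=\xi-G(x^\star)p$ satisfies $\eta(0)=0$ and
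$$\dot\eta=f(x)-f(x^\star)+\big(G(x)-G(x^\star)\big)u-\Big(\frac d{dt}G(x^\star)\Big)p .$$
Since $|u|\le\max|u^\star|$, we have $|\dot\eta|\le C(|\eta|+|p|)$ while the state is in $\mathcal U$. Gronwall's inequality gives $\sup|\xi|=O(N^{-3/2})$, so for large $N$ the state never leaves $\mathcal U$. Therefore
$$\|v\|\le\|e\|+\|w\|\le\sqrt{E_N}+O(N^{-3/2}).$$
By (17) and Lemma 3, $\limsup N^2(J(\tau_N^{\rm qnt})-J_\infty)\le M^3/12$.

*Lower bound.* Let $u$ have at most $N$ constant pieces and cost at most $J_N+N^{-3}$. By the upper bound and the second assumption, its trajectory lies in $\mathcal U$ for large $N$. Writing the dynamics as $\dot x=f+Gk+Gv$, Gronwall's inequality gives $\sup|\xi|\le C\|v\|$.

The function $\chi=k_t+k_x(f+Gk)$ is $C^1$, and
$$\dot w=\chi(t,x)-\chi(t,x^\star)+k_x(t,x)G(x)v .$$
Hence $\|\dot w\|\le C\|v\|$.

Refine the pattern of $u$ by a uniform pattern with $\lceil\sqrt N\rceil$ cells, and call the result $\tau'$. Since $(I-\Pi_{\tau'})u=0$, Poincaré's inequality on each cell gives
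$$\sqrt{E(\tau')}=\|(I-\Pi_{\tau'})(v+w)\|\le\|v\|+\frac T{\sqrt N}\|\dot w\|\le(1+o(1))\|v\| .$$
By (17),
$$J_N-J_\infty+N^{-3}\ge(1-o(1))E_{N+\lceil\sqrt N\rceil}.$$
Lemma 3 now gives $\liminf N^2(J_N-J_\infty)\ge M^3/12$. ∎
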